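# Planar Novikov–Shubin invariants of sparse directed stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the spectrum of a directed stochastic block model with bounded mean degrees accumulates at the origin. For every irreducible supercritical model we compute the atom at zero of the Brown measure of the local limit, and we find the mass of the punctured disk of radius $r$ up to constant factors. This mass is of order either $r^{2h/m}$ or $|\log r|^{-3(n+1)/(n-2)}$, with $n\in\{3,5,\dots,\infty\}$. Here $h$ is the period of the model, while $m$ and $n$ are the number and the degeneracy of the ground states of an explicit recursion. In particular, the planar Novikov–Shubin invariant exists and is rational. In contrast to dense graphs, it depends on the values of the edge densities and it can vanish. For the directed Erdős–Rényi graph with mean degree at least $10$ it equals $2$. The proof rests on an exact identity for a flow associated with the resolvent of the Hermitization.

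## 1. Introduction

In a directed stochastic block model, $N$ vertices are divided into $K$ batches. Directed edges appear independently, with probabilities that depend on the batches of their endpoints. When these probabilities are fixed, the eigenvalues of the rescaled adjacency matrix follow the inhomogeneous circular law [3, 7]. Krüger and Renfrew [14] measured the accumulation of such a law $\mu$ at the origin by the planar Novikov–Shubin invariant. After removal of a possible atom, it is

$$c_{\rm NS}:=\lim_{r\downarrow0}\frac{\log F(r)}{\log r},\qquad F(r):=\mu(0<|z|\le r).$$

For equal batch sizes and an irreducible profile with support, they proved that $c_{\rm NS}$ is a positive rational number determined by the zero pattern of the profile. The Hermitian counterpart is in [13].

We treat the sparse regime, in which the edge probabilities are of order $1/N$. The finite-dimensional Dyson equation is then replaced by the cavity equation [16, 17], whose unknowns are probability distributions, and much less is known. For $K=1$, Sah, Sahasrabudhe and Sawhney [18] proved that the eigenvalue distribution converges to the Brown measure of the directed Poisson Galton–Watson tree. Coste and Zhu [9] found the outer radius of its support. To our knowledge, neither the mass of its atom nor its behavior near the origin had been determined. For undirected sparse graphs the atom was computed in [6], and Coste and Salez [8] gave criteria for extended states at zero.

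Our main result gives the atom and the order of magnitude of $F(r)$ for every irreducible supercritical model, with arbitrary batch sizes. Besides power laws we find a discrete family of logarithmic singularities, ranging from $|\log r|^{-12}$ to $|\log r|^{-3}$. Logarithmic singularities, with exponent $2$, are known for one-dimensional disordered operators [12].

In the proof we regard $\lambda=-2\log r$ as an inverse temperature. The solution of the cavity equation defines a flow, and comparing this flow with a random cut gives an exact formula for $F(r)$. On the logarithmic scale the solution concentrates in clusters, and the gaps between them correspond to ground states. If all ground states are nondegenerate, then $m$ gaps of equal length fill a period $h\lambda$. At a degenerate ground state a cubic term in the formula takes over.

Integer-valued zero temperature fields appear in the nonrigorous study of long circuits in [15]. Our formula has a Hermitian precursor in the mass transport identity that removes the atom in [8]. The couplings we use are in the spirit of [1], and our notion of ground state is modeled on [4].

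**Notation.** We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $r$, and $a\asymp b$ if also $b\lesssim a$. Functions, products and inequalities of vectors are taken entrywise. The $\ell^1$-norm is $\|\cdot\|$, and $\rho$ denotes the spectral radius.

## 2. Main results

Let the batches have proportions $\pi_1,\dots,\pi_K>0$, and let an edge from batch $i$ to batch $j$ have probability $s_{ij}/N$. Set $M_{ij}:=s_{ij}\pi_j$ and $M^*_{ij}:=s_{ji}\pi_j$. We assume throughout that $M$ is irreducible and $\rho(M)>1$.

The local limit of the graph is a unimodular directed tree. Its root has type $i$ with probability $\pi_i$. A vertex of type $i$ has independent Poisson numbers of out-children and in-children of type $j$, with means $M_{ij}$ and $M^*_{ij}$. The adjacency operator $\mathfrak a$ is a square integrable operator affiliated with a finite von Neumann algebra, whose trace $\operatorname{tr}$ is the expected diagonal entry at the root [2, 5]. We let $\mu$ be its Brown measure [10], so that

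$$\int\log|z-\zeta|\,\mu(d\zeta)=\operatorname{tr}\log|\mathfrak a-z| .$$

Let $\bar p,\bar q\in(0,1)^K$ be the unique nonzero nonnegative solutions of $\bar p=1-e^{-M^*\bar p}$ and $\bar q=1-e^{-M\bar q}$. Let $h$ be the period of $M$. Assign classes $c(i)\in\mathbb Z/h\mathbb Z$ such that $M_{ij}>0$ implies $c(j)=c(i)+1$, and put

$$\mathbb I:=\{(t,i):t\in\mathbb Z,\ t\equiv c(i)\bmod h\}.$$

We call $t$ the layer of $(t,i)$ and draw an edge $(t,i)\to(t+1,j)$ when $M_{ij}>0$. For such an edge $\alpha\to\gamma$ we set $M_{\alpha\gamma}:=M_{ij}$ and $M^*_{\gamma\alpha}:=M^*_{ji}$, and all other entries are zero. Vectors in $\mathbb R^K$ are extended to $\mathbb I$ independently of $t$. Then $M^*$ is the adjoint of $M$ for $\langle f,g\rangle:=\sum_\alpha\pi_\alpha f_\alpha g_\alpha$.

Let $f^0$ equal $(\bar p,0)$ for $t<0$ and $(0,\bar q)$ for $t\ge0$. A *profile* is a pair $f=(p,q)$ of functions on $\mathbb I$ with $0\le p\le\bar p$, $0\le q\le\bar q$ and $\|f-f^0\|<\infty$. With

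$$P:=M^*p,\qquad Q:=Mq,\qquad u:=1-e^{-P},\qquad w:=1-e^{-Q},$$

we define a map $\Psi$ on profiles and an energy $\Phi$ by

$$\Psi f=(\hat p,\hat q):=\big(u(1-w),\,w(1-u)\big),\qquad \Phi(f):=\langle u,w\rangle-\langle p,Mq\rangle .\tag{2.1}$$

The shift is $(Tf)_{(t,i)}:=f_{(t+h,i)}$. A profile is *monotone* if $Tp\le p$ and $Tq\ge q$.

**Definition 2.1.** A *front* is a monotone profile with $\Psi f=f$. Let $\Lambda$ be the infimum of $\Phi$ over all fronts. A *ground state* is a front of energy $\Lambda$. The *order* $n(G)$ of a ground state $G$ is the infimum of all $n\ge1$ for which $\|f-G\|^n\le C\|f-\Psi f\|$ holds with some $C$ for all profiles $f$ near $G$.

For $K=1$ and mean degree $d$, fronts are heteroclinic solutions of

$$p_t=(1-e^{-dp_{t-1}})e^{-dq_{t+1}},\qquad q_t=(1-e^{-dq_{t+1}})e^{-dp_{t-1}} .$$

We will see that $n(G)=1$ exactly when $\rho(\Psi'(G))<1$.

**Theorem 2.2.** *Ground states exist, and $\mu(\{0\})=1-h\Lambda$. The largest order $n$ of a ground state is attained, and it is an odd integer or $\infty$. If $n<\infty$, then the number $m$ of ground states modulo shifts is finite. As $r\downarrow0$,*

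$$\mu(0<|z|\le r)\asymp\begin{cases}r^{2h/m}&\text{if }n=1,\\ |\log r|^{-3(n+1)/(n-2)}&\text{if }3\le n<\infty,\\ |\log r|^{-3}&\text{if }n=\infty.\end{cases}$$

**Corollary 2.3 (Novikov–Shubin invariant).** *The invariant $c_{\rm NS}$ exists. It equals $2h/m$ if $n=1$, and it vanishes otherwise. In every model the origin is an accumulation point of the support of $\mu$, and $F(r)\lesssim|\log r|^{-3}$.*

The next theorem evaluates $m$ and $n$ in several cases and is proved in Appendix C. A *cut* is a finite set $\mathcal C\subset\mathbb I$ that meets every bi-infinite directed path. Its weight is $\sum_{\alpha\in\mathcal C}\pi_\alpha$.

**Theorem 2.4.**

1. *For the directed Erdős–Rényi graph with mean degree $d\ge10$ we have $F(r)\asymp r^2$.*
2. *Let $(s_{ij})=dS$ with $S$ and $\pi$ fixed. For all large $d$ we have $n=1$, and $m$ is at most the number of cuts of minimal weight modulo shifts. If this number is one, then $F(r)\asymp r^{2h}$.*
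3. *Let $(s_{ij})=d\begin{pmatrix}1&1\\1&0\end{pmatrix}$. For every large $d$ there is a choice of $\pi$ for which $F(r)\asymp r$.*
4. *Let $\pi=(\frac12,\frac12)$ and $M=\begin{pmatrix}0&c\\d&0\end{pmatrix}$ with $c\in[2,3]$. For every large $d$ there is a value $c_*$, tending to $e$ as $d\to\infty$, such that*
$$F(r)\asymp r^4\quad(c<c_*),\qquad F(r)\asymp|\log r|^{-12}\quad(c=c_*),\qquad F(r)\asymp r^2\quad(c>c_*).$$

In the dense setting of [14] the invariant is positive and is read off from the zero pattern. Part 4 shows that both properties fail for sparse graphs. The transition there is a deformation of the Karp–Sipser transition [11].

**Remark 2.5.** For $K=1$ the measure $\mu$ is the limit of the empirical eigenvalue distribution [18, 9]. For $K>1$ our statements concern the limiting operator, and we do not prove convergence of the eigenvalue distribution. Theorem 2.2 covers $K=1$ with $1<d<10$, but we have not evaluated $m$ and $n$ in that range.

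## 3. The cavity equation and its zero temperature limit

Since $F$ is monotone, it suffices to consider radii with $\mu(|z|=r)=0$ and $\lambda:=-2\log r\ge1$.

Suppose we are given laws of variables $x_\alpha\in[-\infty,\infty)$ and $y_\alpha\in(-\infty,\infty]$ for $\alpha\in\mathbb I$. A *star* at $\alpha$ consists of independent *inputs*: a Poisson$(M^*_{\alpha\gamma})$ number of copies $x_k$ of $x_\gamma$ for each $\gamma\to\alpha$, and a Poisson$(M_{\alpha\gamma})$ number of copies $y_l$ of $y_\gamma$ for each $\alpha\to\gamma$. We write $\mathbb E_\alpha$ for the expectation and $Z$ for the number of inputs. The *outputs* $x,y$ and the *load* $\theta$ are defined by

$$A:=\sum_ke^{x_k},\quad B:=\sum_le^{-y_l},\quad e^x:=\frac A{1+AB},\quad e^{-y}:=\frac B{1+AB},\quad\theta:=\frac{AB}{1+AB}.$$

The following proposition is proved in Appendix A.

**Proposition 3.1.** *The laws can be chosen with these properties.*

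- *The outputs of the star at $\alpha$ have the laws of $x_\alpha$ and $y_\alpha$.*
- *$\mathbb P(x_\alpha>-\infty)=\bar p_\alpha$ and $\mathbb P(y_\alpha<\infty)=\bar q_\alpha$.*
- *Passing from $(t,i)$ to $(t+h,i)$ translates both laws by $-h\lambda$.*
- *$\mu(|z|>r)=\sum\pi_\alpha\mathbb E_\alpha\theta$, where the sum runs over $h$ consecutive layers.*

We fix such laws for each $r$. Let $\beta(x,y):=(1+e^{y-x})^{-1}$. A superscript $(k)$ or $(l)$ marks an output computed without that input. Then

$$\theta_k:=\frac{e^{x_k}B}{1+AB}=\beta(x_k,y^{(k)}),\qquad\theta'_l:=\frac{Ae^{-y_l}}{1+AB}=\beta(x^{(l)},y_l),\qquad\sum_k\theta_k=\sum_l\theta'_l=\theta.$$

By the Mecke formula for Poisson processes, the numbers $\pi_\alpha M_{\alpha\gamma}\mathbb E\beta(x_\alpha,y_\gamma)$, with independent arguments, form a conserved flow on $\mathbb I$. Its throughput at $\alpha$ is $\pi_\alpha\mathbb E_\alpha\theta$. The total flow $J$ through a layer therefore satisfies

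$$\mu(|z|\le r)=1-hJ.\tag{3.1}$$

We abbreviate $\mathbf E_{\rm v}:=\sum_\alpha\pi_\alpha\mathbb E_\alpha$ and $\mathbf E_{\rm e}:=\sum_{\alpha\to\gamma}\pi_\alpha M_{\alpha\gamma}\mathbb E$. Under $\mathbf E_{\rm e}$ the variables attached to $x=x_\alpha$ are independent of those attached to $y=y_\gamma$.

A *labeling* of a profile $f$ couples each $x_\alpha$ with a Bernoulli$(p_\alpha)$ variable $\chi_\alpha$ and each $y_\alpha$ with a Bernoulli$(q_\alpha)$ variable $\psi_\alpha$, in such a way that infinite values have label zero. In a star with labeled inputs we put

$$U:=\sum_k\chi_k,\quad W:=\sum_l\psi_l,\quad\hat\chi:=\mathbf 1(U\ge1,W=0),\quad\hat\psi:=\mathbf 1(W\ge1,U=0).$$

The pairs $(x,\hat\chi)$ and $(y,\hat\psi)$ form a labeling of $\Psi f$. With $\mathcal E:=\{U\ge2\}\cup\{U=1,W=0\}$ we define

$$\Gamma:=(1-\theta)\,\mathbf 1(U\ge2,W\ge1)+\mathbf 1_{\mathcal E}\sum_k\theta_k(1-\chi_k)\ \ge0.$$

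For $\varphi(a):=1-(1+a)e^{-a}$, definition (2.1) gives

$$\mathbf E_{\rm v}\mathbf 1(U\ge2,W\ge1)=\langle w,\varphi(P)\rangle=\Phi(f)+\langle p,M(q-\hat q)\rangle.\tag{3.2}$$

**Lemma 3.2 (Flow identity).** *Realize the two labelings jointly as triples $(x_\alpha,\chi_\alpha,\hat\chi_\alpha)$ and $(y_\alpha,\psi_\alpha,\hat\psi_\alpha)$, and suppose that $\mathbf E_{\rm e}(|\chi-\hat\chi|+|\psi-\hat\psi|)<\infty$. Then*

$$\Phi(f)-J=\mathbf E_{\rm v}\Gamma+\mathbf E_{\rm e}\big[\beta(1-\psi)(\chi-\hat\chi)+(1-\beta)\chi(\hat\psi-\psi)\big].\tag{3.3}$$

*Proof.* If $\chi_k=1$, then $1-\hat\psi^{(k)}=\mathbf 1_{\mathcal E}$. If $\psi_l=0$, then $\hat\chi^{(l)}=\hat\chi$. Hence

$$\sum_k\theta_k\chi_k(1-\hat\psi^{(k)})-\sum_l\theta_l'\hat\chi^{(l)}(1-\psi_l)=\mathbf 1(U\ge2,W\ge1)-\Gamma.$$

Take expectations, sum with weights $\pi_\alpha$ over the layers $|t|\le L$, and apply the Mecke formula. The edges entering layer $-L$ contribute $J+o(1)$ as $L\to\infty$. Indeed, $\beta=0$ when $x=-\infty$, and both $\mathbb P(x>-\infty,\chi=0)=\bar p-p$ and $\hat q$ tend to zero. The edges leaving layer $L$ contribute $o(1)$, because $\hat p\to0$. We obtain

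$$J+\mathbf E_{\rm e}\,\beta\big[(\chi-\hat\chi)(1-\psi)+\chi(\psi-\hat\psi)\big]=\langle w,\varphi(P)\rangle-\mathbf E_{\rm v}\Gamma.$$

Now use (3.2) and $\langle p,M(q-\hat q)\rangle=\mathbf E_{\rm e}\chi(\psi-\hat\psi)$. ∎

We call a profile a *supersolution* if $p\ge\hat p$ and $q\le\hat q$, and a *subsolution* if the opposite inequalities hold.

**Corollary 3.3.** *Every supersolution has a labeling with $\Phi(f)-J\ge\mathbf E_{\rm v}\Gamma$. All supersolutions and subsolutions satisfy $\Phi(f)\ge J$.*

*Proof.* Given a labeling of a supersolution, form the output labels. On $\{\hat\chi=0,x>-\infty\}$ change the label to $1$ with probability $(p-\hat p)/(\bar p-\hat p)$. On $\{\hat\psi=1\}$ change it to $0$ with probability $(\hat q-q)/\hat q$. Here $0/0:=0$. The result is again a labeling of $f$.

Identify a labeling with the functions $\mathbb E[\chi_\alpha|x_\alpha]$ and $\mathbb E[\psi_\alpha|y_\alpha]$. The labelings of $f$ then form a nonempty convex compact set in the product of the weak-$*$ topologies of $L^\infty$. Our map is continuous, because conditionally on the numbers of inputs it is affine in each of finitely many independent arguments. By the Schauder–Tychonoff theorem it has a fixed point. For this labeling $\chi\ge\hat\chi$ and $\psi\le\hat\psi$, so the last term of (3.3) is nonnegative.

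Reversing all edges exchanges $(x,p,M^*,t)$ with $(-y,q,M,-t)$ and preserves $\Phi$ and $J$. This gives the claim for subsolutions. ∎

Next we apply the identity to the distribution functions

$$f(s)=(p(s),q(s)),\qquad p_\alpha(s):=\mathbb P(x_\alpha>s),\qquad q_\alpha(s):=\mathbb P(y_\alpha\le s),$$

with labels $\chi=\mathbf 1(x>s)$ and $\psi=\mathbf 1(y\le s)$. Since $Tf(s)=f(s+h\lambda)$, each $f(s)$ is monotone.

Let $\nu$ be the sum of the laws of all $x_\alpha$ and $y_\alpha$, restricted to $\mathbb R$. It is $h\lambda$-periodic with mass at most $2K$ per period, and

$$\|f(s)-f(s')\|=\nu((s,s'])\qquad\text{for }s<s'.$$

The functions $\omega_b(s):=\int e^{-b|s-\xi|}\nu(d\xi)$, for fixed $b>0$, are uniformly bounded and have bounded integral over a period. They change by a factor of at most $e^b$ on a unit interval.

**Lemma 3.4.** *Each $f(s)$ is a profile. Every interval of length one contains a point $s$, which we call regular, such that*

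$$\|f(s)-\Psi f(s)\|\lesssim\omega_1(s)\,\omega_3(s),\qquad|\Phi(f(s))-J|\lesssim\min\{\omega_1(s)^2,\ \omega_{1/2}(s)^3\}.\tag{3.4}$$

*Proof.* We have $\hat\chi=\mathbf 1(x^\circ>s)$ with $x^\circ:=\min(\max_kx_k,\min_ly_l)$. If $x^\circ$ is infinite, then $x=x^\circ$. Otherwise $x^\circ$ equals an input $\xi$, and $e^{-x}=A^{-1}+B$ gives

$$|x-\xi|\le\log\Big(1+\sum_{\xi'}e^{-|\xi-\xi'|}\Big)\le\log Z,\tag{3.5}$$

where $\xi'$ runs over the other inputs. The two labels $\chi$ and $\hat\chi$ of the output differ only when $s$ lies between $x$ and $\xi$. The set of such levels in $[s,s+1]$ is empty unless $|\xi-s|\le1+\log Z$. Its length is therefore at most

$$(eZ)^4\sum_{\xi,\xi'}e^{-4|\xi-s|-|\xi-\xi'|}\le(eZ)^4\sum_{\xi,\xi'}e^{-3|\xi-s|-|\xi'-s|},$$

with the sums over pairs of distinct finite inputs. The same holds for $y$.

Put $D(s):=\mathbf E_{\rm v}\big[Z(|\chi-\hat\chi|+|\psi-\hat\psi|)\big]$. The Mecke formula yields $\int_s^{s+1}D\lesssim\omega_1(s)\omega_3(s)$. Thus every unit interval contains a point with $D\lesssim\omega_1\omega_3$. Since $\|f-\Psi f\|\lesssim D$, the first bound holds there. By Lemma B.1, $f(s)$ is a profile at these points, and hence for all $s$.

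We now estimate the terms of (3.3). If $\chi\ne\hat\chi$, then $x\le s+\log Z$ by (3.5), so $\beta(1-\psi)\le Ze^{-|y-s|}$. The other edge term is symmetric. By independence, their total is $O(\omega_1D)=O(\omega_1^2\omega_3)$.

For the vertex term we use $1-\theta\le(AB)^{-1}$, $\theta_k=e^{x_k}/(A+B^{-1})$ and $B^{-1}\ge Z^{-1}\min_le^{y_l}$. These give

$$\Gamma\lesssim Z\sum_{\xi\le s<\xi',\xi''}e^{\xi-\max(\xi',\xi'')},$$

where the sum is over triples of distinct finite inputs. Each summand is at most $e^{-|\xi-s|-|\xi'-s|/2-|\xi''-s|/2}$, and also at most $e^{-|\xi-s|-|\xi'-s|}$. The Mecke formula gives $\mathbf E_{\rm v}\Gamma\lesssim\min\{\omega_{1/2}^3,\omega_1^2\}$. ∎

Fix an edge $o\to o'$ of $\mathbb I$. We call a profile *centered* if $p_o\ge\bar p_o/2\ge(Tp)_o$. Every profile has a centered shift.

**Lemma 3.5.** *Let $f_j$ be centered monotone profiles with $\sup_j\Phi(f_j)<\infty$ and $\|f_j-\Psi f_j\|\to0$. Then a subsequence converges in norm to a front.*

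*Proof.* Pass to a pointwise limit $f$. It is monotone and satisfies $\Psi f=f$. By (3.2) and Fatou's lemma, $\langle w,\varphi(P)\rangle<\infty$. The limits of $f$ as $t\to\pm\infty$ are therefore $t$-independent fixed points with $w\varphi(P)=0$. By irreducibility, each of $p,q$ at such a fixed point is either zero or strictly positive. So each limit is one of $(0,0)$, $(\bar p,0)$ and $(0,\bar q)$.

Centering forces the left limit to be $(\bar p,0)$ and excludes this value on the right. Suppose the right limit were $(0,0)$. Then $q\equiv0$ by monotonicity, and $p$ is a positive solution of $p=1-e^{-M^*p}$ on $\mathbb I$ that tends to zero as $t\to\infty$. This contradicts $\rho(M)>1$. Hence the right limit is $(0,\bar q)$, and $f$ is a front by Lemma B.1.

Monotonicity now gives $\|f_j-f\|_\infty\to0$. For $g_j:=f_j-f$ we have

$$\|g_j-\Psi'(f)g_j\|\le C\|g_j\|_\infty\|g_j\|+o(1),$$

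and (B.1) implies $\|g_j\|\to0$. ∎

**Proposition 3.6.** *The set $\mathcal G_0$ of centered ground states is nonempty and compact. For every $\delta>0$ there is $\delta'>0$, independent of $r$, such that $f(s)$ is within $\delta$ of a ground state whenever $\omega_{1/2}(s)\le\delta'$. Moreover, $\mu(\{0\})=1-h\Lambda$, so that*

$$\varepsilon:=\Lambda-J=F(r)/h.$$

*Proof.* Corollary 3.3 gives $J\le\Lambda$. Consider any sequence of pairs $(r,s)$ with $\omega_{1/2}(s)\to0$. Moving $s$ to a nearby regular point changes $f(s)$ by $o(1)$. By (3.4), $J\le1$ and Lemma 3.5, a subsequence of the centered shifts of $f(s)$ converges to a front of energy $\lim J\le\Lambda$. This front is a ground state, and $\lim J=\Lambda$. This proves the second assertion.

Such sequences exist as $r\downarrow0$, because $\min_s\omega_{1/2}(s)\lesssim1/\lambda$. So ground states exist, and (3.1) gives the atom. Compactness follows from Lemma 3.5. ∎

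In particular, letting $r\downarrow0$ in Corollary 3.3 shows that

$$\Phi(f)\ge\Lambda\quad\text{for all supersolutions and subsolutions }f.\tag{3.6}$$

## 4. Behavior at the singularity

For a front, positivity of $p$ propagates from the left and positivity of $q$ from the right. Hence $0<p<\bar p$ and $0<q<\bar q$. In the coordinates $(p,-q)$ the map $\Psi$ is increasing, with derivative

$$\mathcal L=\begin{pmatrix}(1-u)(1-w)M^*&u(1-w)M\\ w(1-u)M^*&(1-u)(1-w)M\end{pmatrix}.\tag{4.1}$$

At a front this matrix is irreducible, since any two indices in sufficiently distant layers are joined by a directed path. We will also use

$$d\Phi(f)[\dot p,\dot q]=\langle\dot p,M(\hat q-q)\rangle+\langle\hat p-p,M\dot q\rangle.\tag{4.2}$$

In the next lemma, powers with infinite exponent are read as zero.

**Lemma 4.1.** *Let $G$ be a ground state and $a_*:=p_o(G)$. Then $\rho(\mathcal L)\le1$, with strict inequality exactly when $n(G)=1$. The order $n(G)$ is odd or infinite. For $a\ge a_*$ close to $a_*$ there is a supersolution $G_a$ with $p_o=a$ and*

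$$\Phi(G_a)-\Lambda\le C(a-a_*)^{n(G)+1}.\tag{4.3}$$

*For all profiles $f$ near $G$, with some $c>0$,*

$$\Phi(f)-\Lambda\ge c\|f-G\|^{n(G)+1}-C\|f-\Psi f\|^2.\tag{4.4}$$

*Proof.* We work in the coordinates $(p,-q)$. Suppose $\rho(\mathcal L)>1$. By Lemma B.2, some finite irreducible principal submatrix has Perron eigenvalue greater than one. We may take it to contain the coordinates $p_o$ and $q_{o'}$. Let $v$ be its Perron vector, extended by zero. For small $\sigma>0$ the profile $G-\sigma v$ is a supersolution: strictly on the support of $v$ by linearization, and elsewhere because $\Psi$ is increasing. By (4.2) its energy decreases strictly with $\sigma$. This contradicts (3.6).

Let $\mathcal L_0$ be $\mathcal L$ with the row of $p_o$ set to zero. We claim that $\rho(\mathcal L_0)<1$. Otherwise both spectral radii equal one, and Lemma B.2 gives a nonzero $v\ge0$ with $v=\mathcal L_0v\le\mathcal Lv$. Pairing with the positive left eigenvector of $\mathcal L$ shows $v=\mathcal Lv$. Then $v>0$, although its $p_o$-coordinate vanishes.

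Replace the $p_o$-coordinate of $\Psi$ by a constant $a$ near $a_*$. The resulting map preserves profiles and is a contraction near $G$ in an equivalent norm. Its fixed point $G_a$ is analytic in $a$ and satisfies

$$G_a-\Psi G_a=R(a)\,e_o,$$

where $e_o$ is the unit vector of $p_o$ and $R$ is a real analytic function.

The tangent vector at $a_*$ is $v=\sum_{j\ge0}\mathcal L_0^je_o$, which is strictly positive by irreducibility. By (4.2), the derivative of $E(a):=\Phi(G_a)-\Lambda$ is therefore $R(a)$ times a positive function. Each $G_a$ is a supersolution or a subsolution, so $E\ge0$ by (3.6). Consequently either $R\equiv0$, or $R$ vanishes at $a_*$ to an odd order with positive leading coefficient. Call this order $n_0\le\infty$. Then $E(a)\asymp|a-a_*|^{n_0+1}$, and $G_a$ is a supersolution for $a\ge a_*$.

Let $f$ be near $G$, and put $a:=p_o(f)$ and $\Delta:=\|f-\Psi f\|$. The contraction property gives $\|f-G_a\|\le C\Delta$, and hence $|R(a)|\le C\Delta$. Since $\|G_a-G\|\asymp|a-a_*|$, it follows that $n(G)=n_0$. By (4.2) we also have $|\Phi(f)-\Phi(G_a)|\le C\Delta^2$. This proves (4.3) and (4.4).

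Finally, $(1-\mathcal L)v=R'(a_*)e_o$. If $\rho(\mathcal L)<1$, this forces $R'(a_*)\neq0$. If $\rho(\mathcal L)=1$, pairing with the left eigenvector gives $R'(a_*)=0$. ∎

For $0<a<\bar p_o$, define the quantile $\mathsf s(a):=\inf\{s:p_o(s)\le a\}$.

**Lemma 4.2.** *Fix a compact interval $[a_1,a_2]\subset(0,\bar p_o)$. For small $r$ we have $\mathsf s(a_1)-\mathsf s(a_2)\lesssim\lambda$. If $f$ is a supersolution with $p_o=a$ and $[a-\delta,a+\delta]\subset[a_1,a_2]$, then, uniformly in $f$ and $\delta$,*

$$\Phi(f)-J\gtrsim\delta^3e^{-(\mathsf s(a-\delta)-\mathsf s(a+\delta))}.\tag{4.5}$$

*In particular, $\varepsilon>0$. Furthermore, distinct ground states have distinct values of $p_o$.*

*Proof.* By Proposition 3.6 there are points $s_r$ with $\operatorname{dist}(f(s_r),\mathcal G_0)\to0$. By compactness there is $j$ such that $p_o(T^jG)<a_1$ and $p_o(T^{-j}G)>a_2$ for all $G\in\mathcal G_0$. For small $r$, both $\mathsf s(a_1)$ and $\mathsf s(a_2)$ then lie within $jh\lambda$ of $s_r$. Moreover, if $p_o(s)\le a_2$, then $s\geq s_r-jh\lambda$, and the star at $o'$ satisfies

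$$\mathbb P(B\ge e^{-s})\ge w_{o'}\big(f(s_r-jh\lambda)\big)\gtrsim1.$$

Take the labeling from Corollary 3.3, and let $s_-\le s_+$ with $p_o(s_+)\le a_2$. In the star at $o'$ consider the following event. There are exactly three $x$-inputs, all of index $o$. Two have label $1$ and value at most $s_+$, the third has label $0$ and value at least $s_-$, and $B\ge e^{-s_+}$. On this event $\Gamma\ge\frac14e^{s_--s_+}$. Therefore

$$\Phi(f)-J\gtrsim\mathbb P(\chi_o=1,x_o\le s_+)^2\ \mathbb P(\chi_o=0,x_o\ge s_-)\ e^{s_--s_+}.\tag{4.6}$$

For $s_\pm=\mathsf s(a\mp\delta)$ both probabilities are at least $\delta$. This proves (4.5).

Suppose that two ground states $G\ne G'$ have the same $p_o$. The fixed point argument of Corollary 3.3, with labels in $\{0,1\}^2$, gives a joint labeling of $G$ and $G'$ that is reproduced by the stars.

Disagreement between the two labels propagates from inputs to outputs. The labels of the $x$-output disagree if the only input is an $x$-input with disagreeing labels. They also disagree if the only $y$-input has disagreeing labels and $U,U'\ge1$. The $y$-output is symmetric. So the probability of disagreement at an output is at least a positive constant, independent of $r$, times that at any of its inputs.

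By irreducibility of $\mathcal L$, the events $\{\chi_o=1,\chi_o'=0\}$ and $\{\chi_o=0,\chi_o'=1\}$, which are equally likely, have probability at least some $c>0$ independent of $r$. Let $s$ and $s'$ be conditional medians of $x_o$ on them. Exchanging $G$ and $G'$ if necessary, assume $s\le s'$. Then $p_o(s)\le\bar p_o-c/2$, and both probabilities in (4.6) for $G$ with $s_\pm=s$ are at least $c/2$. Thus $\varepsilon\gtrsim1$, which contradicts $\varepsilon\to0$. ∎

**Proof of Theorem 2.2.** The first two assertions are in Proposition 3.6. A ground state of finite order is isolated. If all orders are finite, compactness of $\mathcal G_0$ therefore gives $m<\infty$ and $n<\infty$. It remains to estimate $\varepsilon$.

When $n<\infty$, the ground states are uniformly separated. For a small fixed $\delta>0$, let $I_G$ be the convex hull of $\{s:\|f(s)-G\|\le\delta\}$. The interior of $I_G$ has $\nu$-mass at most $2\delta$, and $\|f(s)-G\|\le3\delta$ on $I_G$. These intervals are disjoint, and $I_{TG}=I_G+h\lambda$. By Proposition 3.6 and Markov's inequality, they cover each period up to a set of measure $O(1)$. Hence

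$$\sum_{G\text{ modulo shifts}}|I_G|=h\lambda+O(1).\tag{4.7}$$

For a given $G$ we write $d(s):=\operatorname{dist}(s,\mathbb R\setminus I_G)$.

*The case $n=1$.* We show that $|I_G|=\log(1/\varepsilon)+O(1)$ for each of $m$ fixed representatives $G$. Then (4.7) gives $\varepsilon\asymp e^{-h\lambda/m}=r^{2h/m}$.

Put $a:=p_o(G)$. The values of $p_o$ at ground states are distinct and accumulate only at $0$ and $\bar p_o$. We may therefore assume that $0$, $\bar p_o$ and all other values differ from $a$ by more than $4\delta$. The interval $(\mathsf s(a+\delta),\mathsf s(a-\delta))$ then meets no $I_{G'}$ with $G'\ne G$. It has length $O(\lambda)$, so all but measure $O(1)$ of it lies in $I_G$. Applying (4.5) to $G$ gives $|I_G|\ge\log(1/\varepsilon)-O(1)$.

For the converse, $n(G)=1$ and (3.4) give $\|f(s)-G\|\le C\omega_1(s)\omega_3(s)$ at regular points of $I_G$. Using a regular point on each side of $s$, we get

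$$\nu((s-1,s+1])\le C\omega_1(s)\omega_3(s)\qquad\text{when }d(s)\ge3.$$

Let $H:=\sup_se^{2d(s)}\nu((s-1,s+1])$, which is finite. Then

$$\omega_3(s)\le CHe^{-2d(s)},\qquad\omega_1(s)\le C(\delta+e^{-d(s)}),$$

with $C$ independent of $\delta$. Treating $d(s)\le L$ and $d(s)>L$ separately yields

$$H\le Ce^{2L}+C(\delta+e^{-L})H.$$

For small $\delta$ and large $L$ this gives $H\lesssim1$, and therefore $\omega_1(s)\lesssim e^{-d(s)}$. Since $\Phi$ is Lipschitz, at a regular point next to the midpoint of $I_G$ we conclude that

$$\varepsilon\le|\Phi(f(s))-J|+C\|f(s)-G\|\lesssim\omega_1(s)^2\lesssim e^{-|I_G|}.$$

*Upper bound for $n=\infty$.* Choose a regular $s$ with $\omega_{1/2}(s)\lesssim1/\lambda$. By Proposition 3.6, compactness of $\mathcal G_0$, (4.4) and (3.4), we have $\Phi(f(s))\ge\Lambda-C\lambda^{-4}$. The second bound in (3.4) then gives $\varepsilon\lesssim\lambda^{-3}$.

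*Upper bound for $3\le n<\infty$.* By (4.7) there is $G$ with $|I_G|\gtrsim\lambda$. At regular points of $I_G$, (4.4) and (3.4) give

$$\varepsilon+\|f(s)-G\|^{n+1}\lesssim\omega_{1/2}(s)^3.$$

Let $\mathsf m(L):=\nu(\{d\ge L\})$ and $4\le L\le|I_G|/4$. On each of the two intervals where $4L/3\le d\le5L/3$, the average of $\omega_{1/2}$ is $O(\mathsf m(L)/L+e^{-L/6})$. So there are regular points of $I_G$ with this bound on both sides of $\{d\ge2L\}$. It follows that

$$\varepsilon+\mathsf m(2L)^{n+1}\lesssim\big(\mathsf m(L)/L+e^{-L/6}\big)^3.\tag{4.8}$$

For $b(L):=L^{3/(n-2)}\mathsf m(L)$ this implies $b(2L)\le C(1+b(L))^{3/(n+1)}$. The exponent is less than one, so $b$ is bounded along powers of two. Taking $L\asymp\lambda$ in (4.8) gives $\varepsilon\lesssim\lambda^{-3(n+1)/(n-2)}$.

*Lower bound for $3\le n\le\infty$.* Take $G$ of order $n$. Put $\zeta:=\varepsilon^{1/(n+1)}$ if $n<\infty$, and let $\zeta$ be a small constant if $n=\infty$. By (4.3), $\Phi(G_a)-J\lesssim\varepsilon$ for $a\in[a_*,a_*+\zeta]$. With $\delta_1:=C_1\varepsilon^{1/3}$ and $C_1$ large, (4.5) gives

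$$\mathsf s(a-\delta_1)-\mathsf s(a+\delta_1)\ge1$$

for all these $a$. Sum over values of $a$ spaced by $2\delta_1$. The first claim of Lemma 4.2 yields $\zeta/\delta_1\lesssim\lambda$, which is the required lower bound on $\varepsilon$. ∎

## Appendix A. Hermitization

*Proof of Proposition 3.1.* We start from the standard regularized cavity equation; see [9] for a detailed account when $K=1$. The functions

$$L_\eta(z):=\tfrac12\operatorname{tr}\log(|\mathfrak a-z|^2+\eta^2)$$

are subharmonic and decrease to $L(z):=\operatorname{tr}\log|\mathfrak a-z|$ as $\eta\downarrow0$ [10]. They are radial, since on a tree $e^{i\vartheta}\mathfrak a$ is conjugate to $\mathfrak a$ by a diagonal unitary. Thus $L(r)=\int\log\max(r,|\zeta|)\,\mu(d\zeta)$ is finite, and $\mathfrak a-r$ and its adjoint have trivial kernels. Convexity in $\log r$ gives $rL_\eta'(r)\to\mu(|z|\le r)$.

The Hermitization $\begin{pmatrix}0&\mathfrak a-r\\\mathfrak a^*-r&0\end{pmatrix}$ is the weighted adjacency operator of a tree. It is almost surely essentially self-adjoint [5, Proposition 2.2]. Write $iX$ and $iY$ for the two diagonal entries at the root of its resolvent at $i\eta$, and put $\tau:=r^2$. Schur's formula gives

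$$X=\frac1{B+\tau/A},\quad Y=\frac1{A+\tau/B},\quad A=\eta+\sum_kX_k,\quad B=\eta+\sum_lY_l.\tag{A.1}$$

Here $X_k$ and $Y_l$ are the corresponding entries for the subtrees of the in-children and out-children. The off-diagonal entry at the root is $-r/(\tau+AB)$. Hence

$$rL_\eta'(r)=1-\mathbb E\theta,\qquad\theta:=\frac{AB}{\tau+AB}.$$

Triviality of the kernels means that $\eta\,\mathbb E(X+Y)\to0$.

We need a tightness estimate that is uniform in $\eta\le1$. In the rest of this proof constants may depend on $r$. Put $\theta_k:=\theta X_k/A$ and $\theta_l':=\theta Y_l/B$. A distribution on $j$ points has entropy at most $\log j$. Applying this three times gives

$$\log(1+AB/\tau)\le\log2+\theta\log(AB/\tau)\le C+2\log(Z+1)+\sum_k\theta_k\log X_k+\sum_l\theta'_l\log Y_l.$$

All terms are integrable by (A.1). By the Mecke formula, the last two sums together have the expectation of $\sum_l\theta_l'\log(X^{(l)}Y_l)$. Since $1+X^{(l)}Y_l=(1-\theta_l')^{-1}$, this sum is at most $-\sum_l\log(1-\theta_l')$.

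The largest $Y_l$ contributes $\log\frac{\tau+AB}{\tau+A(B-Y_l)}$ to the last expression. All others have $\theta'_l\le\frac12$ and together contribute at most $2$. It follows that $\mathbb E\log(1+AY_{[2]})\le C$, where $Y_{[2]}$ is the second largest $Y_l$, or zero if there is none.

From now on subscripts $i,j$ denote the type of the root. By independence and edge reversal, for $M_{ij}>0$ and $a,b>0$,

$$\mathbb P(A_i>a)\,\mathbb P(Y_j>b)^2+\mathbb P(B_j>a)\,\mathbb P(X_i>b)^2\le\frac C{\log(1+ab)}.\tag{A.2}$$

Multiply $X,A$ and divide $Y,B$ by a number $\kappa=\kappa(\eta)$, chosen so that

$$\mathbb P(X_1\ge1)\ge\bar p_1/2\ge\mathbb P(X_1>1).\tag{A.3}$$

Pass to subsequential limits in law on $[0,\infty]$ as $\eta\downarrow0$. Then (A.2) and (A.3) persist. Equation (A.1) holds with $\eta_1:=\lim\kappa\eta$ in $A$ and $\eta_2:=\lim\eta/\kappa$ in $B$. The convergence $\eta\,\mathbb EX\to0$ and (A.3) give $\eta_2=0$.

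If $X_i\not\equiv0$ and $M_{ij}>0$, then $B_j<\infty$ almost surely by (A.2), and so $X_j\not\equiv0$. By irreducibility, all $B_i$ are finite and all $X_i$ are nontrivial.

Suppose that all $Y_i$ vanish. Then $X=A/\tau$, and the vector $p:=(\mathbb P(X_i>1))_i$ is nonzero and satisfies $p\ge1-e^{-M^*p}$. Such a vector is strictly positive. Its iterates under $p\mapsto1-e^{-M^*p}$ decrease and stay above a small multiple of the Perron vector, so they converge to $\bar p$. Thus $p\ge\bar p$, contradicting (A.3).

Hence some $Y_i$ is nontrivial. As above, all $A_i$ are finite, all $Y_i$ are nontrivial, and $\eta_1=0$. Now (A.1) shows that $X_i,Y_i$ are finite, that $\mathbb P(X_i>0)=\bar p_i$, and that $\mathbb P(Y_i>0)=\bar q_i$. The quantity $\mathbb E\theta$ passes to the limit as well. The laws

$$x_{(t,i)}:=\log X_i-(t+1)\lambda,\qquad y_{(t,i)}:=-\log Y_i-t\lambda$$

have the required properties. ∎

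## Appendix B. Infinite non-negative matrices

We call a matrix on the coordinates of profiles *admissible* if it connects only adjacent layers and its entries converge, as $t\to-\infty$ and $t\to+\infty$, to those of (4.1) at $(\bar p,0)$ and $(0,\bar q)$, respectively.

**Lemma B.1.** *An admissible matrix $\mathcal T$ has essential spectral radius less than one on $\ell^1$, and every bounded $g$ satisfies*

$$\|g\|\le C_{\mathcal T}\big(\|g-\mathcal Tg\|+\|g\|_\infty\big).\tag{B.1}$$

*If $f$ has the same limits as $f^0$ and $\|f-\Psi f\|<\infty$, then $\|f-f^0\|<\infty$.*

*Proof.* The inequality $ae^{-a}<1-e^{-a}$ for $a>0$ gives $(1-\bar p)M^*\bar p<\bar p$. Thus $(1-\bar p)M^*$ has spectral radius less than one. By taking adjoints, so does $(1-\bar p)M$. These are the diagonal blocks of the triangular matrix (4.1) at $(\bar p,0)$. The other end is symmetric.

Consequently some power satisfies $\mathcal T^j=\mathcal K+\mathcal R$, where $\mathcal K$ has finitely many nonzero entries and $\mathcal R$ has norm at most $\frac12$ on both $\ell^1$ and $\ell^\infty$. This proves the first claim. The bound (B.1) follows from

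$$(1-\mathcal R)g=\mathcal Kg+\sum_{i<j}\mathcal T^i(g-\mathcal Tg).$$

For the last claim, apply (B.1) to $g=f-f^0$ and $\mathcal T=\int_0^1\Psi'(f^0+\sigma g)\,d\sigma$. ∎

**Lemma B.2.** *Let $\mathcal T\ge0$ be admissible with $\rho:=\rho(\mathcal T)\ge1$. Then $\rho$ has a nonnegative right eigenvector in $\ell^1$ and a nonnegative left eigenvector in $\ell^\infty$. If $\mathcal T$ is irreducible, both are strictly positive. If in addition $\rho>1$, then some finite irreducible principal submatrix has spectral radius greater than one.*

*Proof.* The spectral radius of a positive operator lies in its spectrum, so by Lemma B.1 it is a pole of the resolvent. The leading Laurent coefficient is a nonzero nonnegative matrix, whose columns and rows supply the eigenvectors. Irreducibility makes them strictly positive.

If $\rho>1$, some entry of $\sum_jz^{-j}\mathcal T^j$ diverges as $z\downarrow\rho$. By irreducibility, a diagonal entry of some power of $\mathcal T$ exceeds one. The paths contributing to this entry visit finitely many coordinates, and these give the submatrix. ∎

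## Appendix C. Examples

Here we prove Theorem 2.4. In terms of the *fields* $P$ and $Q$, a front solves

$$P=M^*\big[(1-e^{-P})e^{-Q}\big],\qquad Q=M\big[(1-e^{-Q})e^{-P}\big].\tag{C.1}$$

The linearization of (C.1) has the same nonzero spectrum as $\mathcal L$. By (3.2), a ground state satisfies $\langle w,\varphi(P)\rangle=\Lambda\le1$.

*Proof of part 1.* Shift a ground state so that $P_0\ge Q_{-1}$ and $Q_0\ge P_1$. This is possible because $P_{t+1}-Q_t$ decreases from positive to negative values. The normalization is invariant under $t\mapsto-t$, $P\leftrightarrow Q$.

Let $g(a):=a/(1-e^{-a})$, an increasing convex function. Equation (C.1) and $P_{t-1}\ge P_t$ give

$$1-w_{t-1}=e^{-Q_{t-1}}\le g(P_t)/d.$$

In particular $e^{P_0}g(P_0)\ge10$, so $P_0>1.6$. By symmetry $Q_0>1.6$, and so $w_0>0.798$.

If $P_{-1}\le3$, then $w_{-1},w_{-2}\ge0.684$. The layers $0,-1,-2$ would then give

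$$\Lambda\ge\varphi(1.6)\,(0.798+2\cdot0.684)>1.02.$$

Hence $P_{-1}>3$ and $\varphi(P_{-1})>0.8$. The layers $0$ and $-1$ now give

$$1\ge0.798\,\varphi(P_0)+0.8\,\big(1-g(P_0)/d\big).$$

The right side is concave in $P_0\in[1.6,\,0.6d]$ and exceeds $1.01$ at both endpoints. Therefore $P_t\ge0.6d$ for $t\le0$, and by symmetry $Q_t\ge0.6d$ for $t\ge0$.

On the convex set of nonnegative fields with these bounds, use the supremum norm with weight $2d$ on $(P_t)_{t>0}$ and $(Q_t)_{t<0}$, and weight $1$ elsewhere. The derivative of the right side of (C.1) has norm at most

$$\max\big\{2d^2e^{-0.6d},\ de^{-0.6d}+\tfrac12\big\}<0.53.$$

So the normalized ground state is unique, and $1$ is not an eigenvalue of $\mathcal L$. By Lemmas 4.1 and B.2, $m=n=1$. ∎

*Proof of part 2.* Constants are now independent of $d$. Call a field *large* if it is at least $d^{1/2}$ and *small* if it is at most $e^{-d^{1/3}}$. We first show that every field of a ground state is large or small.

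Suppose that $P_\alpha$ is neither. Choose $\gamma\to\alpha$ giving the largest term in (C.1), so that $P_\alpha\asymp d\,u_\gamma e^{-Q_\gamma}$. If $Q_\gamma<\frac14\log d$, then

$$P_\alpha/d\lesssim P_\gamma\lesssim d^{-3/4}P_\alpha,\qquad\partial\log P_\alpha/\partial\log P_\gamma\asymp1,$$

and we continue from $\gamma$. By monotonicity no type can repeat. So within $K$ steps we reach an index $\gamma$ with $\frac14\log d\le Q_\gamma\le d^{1/3}+O(\log d)$. This field is again neither large nor small, and the logarithmic derivative with respect to it has size $\asymp Q_\gamma\gtrsim\log d$.

Repeat the argument from $Q_\gamma$, with the roles of $P$ and $Q$ exchanged, and so on. We obtain arbitrarily long paths along which the product of the entries of the linearization grows exponentially. This contradicts $\rho(\mathcal L)\le1$.

It follows that $P_\alpha$ is large exactly when some $\gamma\to\alpha$ has $P_\gamma$ large and $Q_\gamma$ small, and symmetrically for $Q$. Hence the set $\mathcal C$ where both fields are large is a cut. It determines which fields are large: $P_\alpha$ is large exactly when $\alpha$ is reached from $t=-\infty$ without first meeting $\mathcal C$.

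By (3.2), $\Lambda$ is at least $1-o(1)$ times the weight of $\mathcal C$. On the other hand, the flow in Section 3 has throughput at most $\pi_\alpha$ at $\alpha$, so $\Lambda=\lim J$ is at most the weight of any cut. The possible weights form a discrete set. For large $d$, the cut $\mathcal C$ therefore has minimal weight.

Consider the convex set of fields that are large and small in the same places as those of our ground state. On this set the derivative of (C.1) has entries $O(d)$. Call an entry negligible if it is $O(de^{-d^{1/3}})$. The dependence on a large field is negligible. A small field depends non-negligibly only on fields of the same kind, at indices where both fields are small.

No directed path has $K+1$ consecutive indices of this sort. Along it the field $P$ of the ground state would grow by a factor $\gtrsim d$ at each step, contradicting monotonicity. Hence any product of $K+2$ such derivatives has norm $o(1)$. This shows that $n=1$ and that $\mathcal C$ determines the ground state. ∎

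*Proof of part 3.* The preceding proof is uniform for $\pi_1\in[\frac13,\frac23]$. Up to shifts, every cut contains $\{(0,1),(0,2)\}$ or $\{(0,1),(1,1)\}$. These two cuts have weights $1$ and $2\pi_1$.

For either of them, every index outside the cut is joined to exactly one end of $\mathbb I$ by a directed path avoiding the cut. Take the monotone profile that equals $(\bar p,0)$ on the left part, $(0,\bar q)$ on the right part, and $(0,0)$ on the cut. Its pattern of large and small fields is preserved by $\Psi$, and $\|f-\Psi f\|$ is exponentially small in $d$.

By the contraction estimate above, its iterates converge to a front, uniformly in $\pi_1$. The energies of the two fronts are continuous in $\pi_1$ and equal $1+o(1)$ and $2\pi_1+o(1)$. They therefore coincide for some $\pi_1$. By the proof of part 2, every ground state is a shift of one of these fronts. For this $\pi_1$ we get $m=2$ and $n=h=1$. ∎

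*Proof of part 4.* Here $h=2$ and $\mathbb I=\mathbb Z$. The edge $t\to t+1$ has mean degree $c$ for even $t$ and $d$ for odd $t$. For a ground state and odd $t$,

$$P_{t+1}\asymp d\min(1,P_{t-1})e^{-Q_t},\qquad Q_t\asymp d\min(1,Q_{t+2})e^{-P_{t+1}}.$$

The two entries of $\mathcal L$ between $p_t$ and $q_{t+1}$ have product $P_{t+1}Q_t$, which is at most one by Lemma 4.1. If $Q_t\le1$, monotonicity forces $P_{t+1}\gtrsim d$, and then $Q_t$ is exponentially small. The case $P_{t+1}\le1$ is symmetric. Exactly one shift of the ground state is in the first case for odd $t<0$ and in the second for odd $t>0$. We use this normalization.

Regard $(p_0,c)$ as parameters in a fixed small complex neighborhood of $[0,1]\times[2,3]$. Consider the equations for $(p_t,q_{t+1})_{t\ge1}$ on the polydisk

$$|p_t|<d^{-5},\ \ |q_{t+1}-1+e^{-c}|<d^{-1}\quad(t\text{ odd}),\qquad|p_t|<d^{-3},\ \ |q_{t+1}-1|<d^{-2}\quad(t\text{ even}).$$

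It contains the right half of every normalized ground state. The map $\Psi$ sends it into the concentric polydisk of relative size $O(1/d)$. By Cauchy's estimates there is a unique fixed point, and it is holomorphic in the parameters.

The two remaining equations become

$$q_1=\phi(p_0),\qquad p_0=\phi(q_1),\qquad\phi(a)=e^{-ca}+O(e^{-d/2}),$$

where the second follows from the reflection $t\mapsto1-t$, $p\leftrightarrow q$. For $o=0$, the function in the proof of Lemma 4.1 is therefore $R(a)=a-\phi(\phi(a))$.

For large $d$, the map $\phi$ is decreasing, maps $[0,1]$ into $(0,1)$, and has Schwarzian derivative $-c^2/2+o(1)$. Hence $((\phi\circ\phi)')^{-1/2}$ has positive second derivative. It follows that $R$ has at most three zeros, counted with multiplicity. Also $R(0)<0<R(1)$.

One zero is the fixed point $a_0$ of $\phi$. Any others come as a pair $\{a,\phi(a)\}$ on opposite sides of $a_0$. By comparison with $e^{-ca}$, the multiplier $|\phi'(a_0)|$ increases with $c$ and equals one at some $c_*=e+o(1)$.

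- For $c<c_*$ we have $R'(a_0)>0$, and $a_0$ is the only zero. So $m=n=1$.
- For $c=c_*$ we have $R'(a_0)=R''(a_0)=0$, so $a_0$ is the only zero and is exactly triple. So $n=3$.
- For $c>c_*$ there are three simple zeros. The middle one has $R'<0$ and is not a ground state, by the proof of Lemma 4.1. The reflection exchanges the other two. So $m=2$ and $n=1$.

Theorem 2.2 gives the three stated rates. ∎
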